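# Isomorphism Testing for Finite Modular Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isomorphism of finite lattices is GI-complete, while distributive lattices and projective planes have had $n^{O(\log\log n)}$-time tests since the late 1970s. Modular lattices include both classes, and to our knowledge no test faster than general graph isomorphism has been known for them. We decide isomorphism of arbitrary $n$-element modular lattices in time $n^{\sqrt{\log n}\,(\log\log n)^{O(1)}}$. For Arguesian lattices we obtain time $n^{O(\rho)}$, where $\rho$ is the largest rank of a projective geometry occurring as an interval. In particular, the problem is solvable in polynomial time for Arguesian lattices of bounded breadth and for all modular lattices with no projective plane as an interval. The main step is a structure theorem that confines the large symmetric groups to a part of the lattice which can be compared by counting.

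**Keywords:** modular lattice; isomorphism testing; projective geometry; permutation group; bounded color multiplicity

## 1 Introduction

All lattices in this paper are finite and are given by their order relation. A lattice is *modular* if $x\le z$ implies $x\vee(y\wedge z)=(x\vee y)\wedge z$. Two lattices are *isomorphic* if some bijection between them preserves the order in both directions. We write $n$ for the number of elements, and logarithms are binary.

Lattice isomorphism is *GI-complete*, that is, polynomial-time equivalent to graph isomorphism. It remains so for orthomodular lattices [11] and for geometric, hence semimodular, lattices of bounded rank [23]. Babai [4] solved graph isomorphism in quasipolynomial time. Hajiaghayi and JafariRaviz recently improved the bound to $n^{O(\log n)}$ [14] and then to $n^{O(\log n/(\log\log n)^{1/6})}$ [15].

Much better bounds hold for two kinds of modular lattices. A distributive lattice is determined by its poset of join-irreducibles, which has width at most $\log n$. Babai [3] used this and his tower of groups to obtain time $n^{O(\log\log n)}$. The single-exponential algorithm for bounded color classes [2] makes this polynomial. Projective planes are the indecomposable complemented modular lattices of rank three, and Miller [22] tests them in time $n^{O(\log\log n)}$.

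Neither argument covers modular lattices in general. A lattice of rank two may have any number of atoms, all permuted freely. The automorphism group of the subgroup lattice of $\mathbb Z_{p^k}\times\mathbb Z_{p^k}$ involves iterated wreath products of symmetric groups of degree $p$. Such parts can moreover be tied to one another and to projective geometries. We are not aware of any improvement on the general graph bound for modular lattices, even for those of bounded breadth.

We lower the exponent from almost $\log n$ to almost $\sqrt{\log n}$ for all modular lattices, and to a constant for large subclasses. Hence modular lattices are not GI-complete unless graph isomorphism admits the same improvement. We do not reach polynomial time for the whole class, which would require a polynomial-time test for projective planes.

We treat join-irreducibles as points of a geometry, as do Faigle and Herrmann [9]. On a part of the lattice, called the core, we compute a descending chain of groups in the manner of [3, 10, 19]. The remaining part is never permuted explicitly. Instead, certain counts guarantee that a map of the core extends to it. Ağaoğlu Çağırıcı and Hliněný [1] use such a division for $S_d$-graphs, where the counts are the cell sizes of a Venn diagram.

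### 1.1 Organization of the paper

- In Section 2, we collect facts about modular lattices and the geometries inside them.
- In Section 3, we arrange the irreducible elements into trees and prove the two structural lemmas (Lemmas 3.3 and 3.4).
- In Section 4, we define the core and show when a bijection of cores extends to an isomorphism (Theorem 4.4).
- In Section 5, we give the algorithm, with the bound $n^{\sqrt{\log n}(\log\log n)^{O(1)}}$ in general and $n^{O(\rho)}$ when all planes are Desarguesian (Theorem 5.9).

All our algorithms are deterministic, and none needs a representation of the lattice by subspaces or submodules.

## 2 Modular lattices and their geometries

Let $L$ be a modular lattice with $n\ge2$ elements. We denote by $x^+$ the join of $x$ and all its upper covers, and by $x^-$ the meet of $x$ and all its lower covers. The following facts are standard [12, 16].

- **(M1)** The map $y\mapsto y\vee b$ is an isomorphism $[a\wedge b,a]\to[b,a\vee b]$, with inverse $y\mapsto y\wedge a$.
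- **(M2)** An interval $[x,y]$ is complemented if and only if $y\le x^+$. For all $x,y$, we have $y\le x^+\iff y^-\le x$. Consequently $(x\vee y)^-=x^-\vee y^-$.
- **(M3)** If $x\vee y^-=y$, then $x=y$.
- **(M4)** A complemented interval is a direct product of at most $\log n$ indecomposable *factors*. Two distinct atoms belong to the same factor exactly when a third atom lies below their join. The dual holds for coatoms.

An indecomposable complemented interval is called a *geometry*. It is one of the following:

- a two-element chain;
- a *line*, that is, a lattice of rank two with at least three atoms;
- a projective plane;
- the subspace lattice of $\mathbb F_q^r$ with $r\geq4$.

Nontrivial intervals of a geometry are geometries. Every element of a geometry other than the bottom and the top has more than one complement.

Let $\rho$ be the largest rank of a geometry in $L$, or $2$ if that is larger. The space $\mathbb F_q^r$ has at least $q^{\lfloor r^2/4\rfloor}$ subspaces, so $\rho=O(\sqrt{\log n})$. We call a construction *invariant* if it commutes with isomorphisms.

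**Lemma 2.1.** *For a geometry $\Pi$ of rank at least $3$ in $L$, one can compute a nonempty invariant list of numberings of its elements. The time, the length of the list and $|\mathrm{Aut}(\Pi)|$ are $n^{O(1)}$ if $\Pi$ is Desarguesian, and $n^{O(\log\log n)}$ otherwise.*

*Proof.* Take all shortest sequences of atoms that generate $\Pi$. Each yields a numbering, by forming joins and meets in a fixed order.

The subspace lattice of $\mathbb F_q^r$ is generated by a projective frame and one further point with a coordinate generating the field. This gives at most $q^{r(r+2)}=n^{O(1)}$ sequences. Any plane is generated by $O(\log\log n)$ points [22]. Finally, $\mathrm{Aut}(\Pi)$ acts freely on the list. ∎

A line has no internal structure, but it may inherit some from a plane elsewhere in $L$. We call a line $[a,b]$ *isolated from above* if the set $\{u: u\wedge b=a\}$ has a greatest element. This set is then closed under joins. Dually, the line is *isolated from below* if $\{x:x\vee a=b\}$ has a least element.

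**Lemma 2.2.** *Let $[a,b]$ be a geometry of rank at least $2$ that is not a line isolated from above. One can compute, invariantly and in polynomial time, an element $u$ with $u\wedge b=a$ such that $[u,u\vee b]$ lies in a factor of $[u,u^+]$ of rank at least $3$.*

We call this factor the *host* of $[a,b]$. The map $y\mapsto y\vee u$ embeds $[a,b]$ into it.

*Proof.* Let $U=\{u:u\wedge b=a\}$. Starting with $u=a$, we maintain an element $u\in U$ such that $u\vee u'\in U$ for all $u'\in U$.

By (M1), $[u,u\vee b]$ is a geometry, so it lies in one factor of $[u,u^+]$. If this factor has rank at least $3$, we stop. Otherwise the factor is $[u,u\vee b]$ itself. Let $\tilde u$ be the unique complement of $u\vee b$ in $[u,u^+]$.

For $u'\in U$, put $u''=u\vee u'$. Then $u''\wedge(u\vee b)=u$, and hence $u''\wedge u^+\le\tilde u$. Modularity gives $(u''\vee\tilde u)\wedge u^+=\tilde u$, and so $(u'\vee\tilde u)\wedge b=\tilde u\wedge b=a$. We may therefore replace $u$ by $\tilde u$.

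If $\tilde u=u$, then $u''\wedge u^+=u$ forces $u''=u$ for every $u'\in U$. Then $[a,b]$ is a line isolated from above, contrary to the assumption. So $u$ increases until we stop. ∎

## 3 Trees of irreducible elements

Let $J$ and $M$ be the sets of join-irreducible and meet-irreducible elements of $L$. The order relation restricted to $J\times M$ determines $L$. Indeed, $L$ is isomorphic to the family of all intersections of the sets $\{p\in J:p\le m\}$, $m\in M$.

Put $s_0=0$ and $s_i=s_{i-1}^+$ until $1$ is reached. The complemented interval $[s_{i-1},s_i]$ is the $i$-th *layer*. Its factors are called *sorts*, and $V$ denotes the set of all sorts. Each layer has at most $\log n$ sorts.

For $p\in J$, let $i$ be least with $p\le s_i$. Then $p^-\le s_{i-1}$, so $p\vee s_{i-1}$ is an atom of the $i$-th layer. The *sort of $p$* is the factor containing this atom. Dually, for $m\in M$ let $i$ be greatest with $s_{i-1}\le m$. The sort of $m$ is the factor of the coatom $m\wedge s_i$. We write $J_F$ and $M_F$ for the elements of sort $F$.

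The proofs below use only that the layers are complemented. Hence every definition and statement has a dual, which we use freely.

### 3.1 Free and geometric nodes

Fix a sort $F$ of layer $i$. For $0\le j<i$, the condition $p\vee s_j=q\vee s_j$ partitions $J_F$ into *$j$-classes*. These partitions are nested, and the $0$-classes are singletons.

The classes together with $J_F$ are called *$J$-nodes*. Under inclusion they form a rooted tree, whose leaves we identify with the elements of $J_F$. Every inner node has at least two children. The *level* of a node is its distance from the root, and a node counts among its own ancestors.

For a $J$-node $P$ we put $z_P=\bigvee P$. Dually we obtain *$M$-nodes* $B$, with $w_B=\bigwedge B$. In total there are at most $4n$ nodes.

**Lemma 3.1.**

*(a) If $\emptyset\ne S\subseteq J_F$ and $y=\bigvee S$, then $[y^-,y]$ is a geometry, and $p\vee y^-$ is an atom of it for each $p\in S$. If $|S|=2$, it is a line.*

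*(b) Every node $P\subseteq J_F$ equals $\{p\in J_F:p\le z_P\}$.*

*(c) If $p,q$ lie in different children of $P$, then $p\vee z_P^-\ne q\vee z_P^-$.*

*Proof.* (a) We have $p^-\le y^-\le s_{i-1}$ and $p\not\le s_{i-1}$, so $p\vee y^-$ is an atom. Suppose $p,q\in S$ give different atoms, and let $v=p\vee q\vee y^-$.

If $p\vee s_{i-1}=q\vee s_{i-1}$, then $v\wedge s_{i-1}$ is a third atom of $[y^-,v]$. Otherwise $[v\wedge s_{i-1},v]\cong[s_{i-1},v\vee s_{i-1}]$ is a line, and it equals $[y^-,v]$ by rank. So all the atoms $p\vee y^-$ lie in one factor, and their join is $y$. For $S=\{p,q\}$, the two atoms differ by (M3).

(b) This is clear for the root. Let $P$ be the $j$-class of $p_0$, and let $p\in J_F$ with $p\le z_P\le p_0\vee s_j$. By (M1), every element of $[s_j,p_0\vee s_j]$ except the top lies below $p_0^-\vee s_j\le s_{i-1}$. Hence $p\vee s_j=p_0\vee s_j$.

(c) Let $j<i$ be greatest such that $P$ is not contained in a $j$-class. The children of $P$ are $j$-classes, and $z_P\le p\vee s_{j+1}$ for all $p\in P$. By (M2), $z_P^-\le p\vee s_j$ for all $p\in P$. Thus $p\vee z_P^-=q\vee z_P^-$ implies $p\vee s_j=q\vee s_j$. ∎

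An inner $J$-node $P$ is *free* if $[z_P^-,z_P]$ is a line isolated from above. Otherwise it is *geometric*, and $[z_P^-,z_P]$ has a host. Dually, an inner $M$-node $B$ is free if $[w_B,w_B^+]$ is a line isolated from below. By Lemma 3.1(c) and (M3),

$$p\vee q=z_A\quad\text{whenever $p,q$ lie in different children of a free $J$-node $A$.}\tag{1}$$

For $x\in L$, let $x_{(0)}=x$ and $x_{(r+1)}=(x_{(r)})^-$. Let $A$ be a $J$-node and $z=z_A$. The *depth* of $m\in M$ at $A$ is the largest $r$ with $z_{(r)}\not\le m$, or $-1$ if $z\le m$. If the depth is $r\ge0$, then $z_{(r)}\le m^+$, so $m\wedge z_{(r)}$ is a coatom of $[z_{(r+1)},z_{(r)}]$.

We say that $m$ *sees* a child $\alpha$ of $A$ if $z\not\le m$ and $p\le m$ for some $p\in\alpha$.

**Lemma 3.2.** *Let $A$ be free, $z=z_A$, and let $m,m'\in M_F$ both have depth $r\ge 0$ at $A$.*

*(a) If $m,m'$ see different children of $A$, then $m\wedge z_{(r)}\ne m'\wedge z_{(r)}$.*

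*(b) These two coatoms belong to the same factor of $[z_{(r+1)},z_{(r)}]$. If they differ, then $w\vee z_{(r)}=w^+$ for $w=m\wedge m'$.*

*Proof.* (a) Take $p\le m$ and $q\le m'$ in the two children. By (1) and (M2), $z_{(r)}=p_{(r)}\vee q_{(r)}$. So the two coatoms have join $z_{(r)}$.

(b) If the coatoms differ, then $[w,w\vee z_{(r)}]\cong[w\wedge z_{(r)},z_{(r)}]$ is complemented of rank two. It therefore equals $[w,w^+]$, which is a line by the dual of Lemma 3.1(a). ∎

We denote the factor in (b) by $\Phi(A,r,F)$ and regard it as an interval $[c,z_{(r)}]$.

### 3.2 Geometric nodes below free nodes

The children of a free node may admit the full symmetric group. We now show that children having a geometric descendant are much more restricted.

A child $\alpha$ of a free $J$-node $A$ is *$F$-anchored in depth $r$* if it is seen by some $m\in M_F$ of depth $r$, and at least one of the following holds:

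- no other child is seen by a member of $M_F$ of depth $r$;
- $\Phi(A,r,F)$ is not a line isolated from above.

It is *$F$-anchored* if it is so in some depth.

**Lemma 3.3.** *For every geometric $J$-node $P$ there is a sort $F$ such that, for every free ancestor $A$ of $P$, the child of $A$ containing $P$ is $F$-anchored.*

*Proof.* We may assume that $P$ has a free ancestor. Fix $p,p'$ in different children of $P$.

*Step 1. If $A$ is the lowest free ancestor and $z=z_A$, then $[p,z]$ contains a line.*

Let $u$ be the bottom of the host of $[z_P^-,z_P]$. The elements $e=u\vee p$ and $e'=u\vee p'$ are distinct atoms of the host. Choose a plane $[u,x]$ containing them.

Suppose first that $u\wedge z\not\le z^-$. Choose $p''\in J$ with $p''\le u\wedge z$ and $p''\not\le z^-$. Since $p\vee p''\le e$ and $p'\not\le e$, we have $p\vee p''\ne z$. By (M3), the atoms $p\vee z^-$ and $p''\vee z^-$ of the line $[z^-,z]$ coincide. As $z^-\le s_{i-1}$ for the layer $i$ of $p$, the elements $p$ and $p''$ have the same sort.

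Put $y=p\vee p'\vee p''$. By Lemma 3.1(a), $[y^-,y]$ is a geometry of rank at most $3$. Since $y\le u^+$, we have $y^-<p''\vee y^-\le u\wedge y$. Moreover, $[u\wedge y,y]\cong[u,e\vee e']$ has rank $2$. So $[y^-,y]$ is a plane, and $[p\vee y^-,y]$ is the required line.

Suppose now that $u\wedge z\le z^-$. We claim that $x\le u\vee z$. Otherwise $(u\vee z)\wedge x=e\vee e'$. Choose atoms $f,f'$ of the plane, neither below $e\vee e'$, with $e\le f\vee f'$. Then $f\wedge z=u\wedge z\le z^-$, so $(f\vee z^-)\wedge z=z^-$. The same holds for $f'$. As $[z^-,z]$ is isolated from above, $(f\vee f'\vee z^-)\wedge z=z^-$. This contradicts $p\le f\vee f'$.

Hence $x\le e\vee z$, and $[e\wedge z,x\wedge z]\cong[e,x]$ is the required line.

*Step 2. The choice of $F$.*

Let $[a,b]$ be the line from Step 1, and let $k$ be maximal with $k\wedge b=a$. An upper cover of $k$ not below $k\vee b$ would contradict maximality. Thus $k^+=k\vee b$, and $[k,k^+]$ is a line.

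Above each of three atoms of this line, choose a meet-irreducible that is not above $k^+$. Any two of the three chosen elements have meet $k$, because their meet is above no upper cover of $k$.

Let $j$ be greatest with $s_{j-1}\le k$. At least two of the three, say $m_1$ and $m_2$, are not above $s_j$. If the coatoms $m_1\wedge s_j$ and $m_2\wedge s_j$ differ, then $[k\wedge s_j,s_j]\cong[k,k\vee s_j]=[k,k^+]$ is a line. In either case $m_1$ and $m_2$ have the same sort, and we take it as $F$.

*Step 3. Anchoring.*

Let $A$ be any free ancestor, $z=z_A$, and $\alpha$ the child containing $P$. We have $p\le k$, $b\le z$ and $b\not\le k$. Let $r$ be largest with $z_{(r)}\not\le k$. Since $k=m_1\wedge m_2$, both $m_1$ and $m_2$ have depth at most $r$. One of them has depth $r$ and sees $\alpha$.

Assume that $\alpha$ is not $F$-anchored in depth $r$. Then $\Phi(A,r,F)=[c,z_{(r)}]$ is a line isolated from above. Also, some $m'\in M_F$ of depth $r$ lies above a member $q$ of another child. Put $c'=m'\wedge z_{(r)}$.

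By Lemma 3.2(b), $c\le k\wedge z_{(r)}<z_{(r)}$. Further, $(k\wedge z_{(r)})\vee c'\ge p_{(r)}\vee q_{(r)}=z_{(r)}$. So $k\wedge z_{(r)}$ and $c'$ are distinct atoms of $[c,z_{(r)}]$, and $k\vee z_{(r)}$ is an atom of $[k,k^+]$.

Let $k',k''$ be two other atoms of $[k,k^+]$. Each meets $z_{(r)}$ in $k\wedge z_{(r)}$, and hence

$$(k'\wedge m')\wedge z_{(r)}=(k''\wedge m')\wedge z_{(r)}=c .$$

On the other hand, $k\vee m'\ge p\vee q=z\ge b$, so $k^+\le k\vee m'$. By (M1),

$$(k'\wedge m')\vee(k''\wedge m')=k^+\wedge m'\ge c' .$$

This contradicts that $[c,z_{(r)}]$ is isolated from above. ∎

### 3.3 Links between free nodes

A free $M$-node $B$ is *linked in depth $r$* to a free $J$-node $A$ if there are $m,m'$ in different children of $B$ that both have depth $r$ at $A$ and see different children of $A$.

**Lemma 3.4.** *For given $A$, $r$ and $F$, at most one free $M$-node of sort $F$ is linked to $A$ in depth $r$.*

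*Proof.* Let $B$ be such a node. Put $z=z_A$, $w=w_B$ and $\Phi=\Phi(A,r,F)=[c,z_{(r)}]$. By the dual of (1) and Lemma 3.2, $w\vee z_{(r)}=w^+$, and $w\wedge z_{(r)}$ is an element of $\Phi$ other than the top.

Let $x$ be the least element with $x\vee w=w^+$. By modularity, $x$ is also the least element with $x\vee(w\wedge z_{(r)})=z_{(r)}$. Every complement of $w\wedge z_{(r)}$ in $\Phi$ therefore lies above $x\vee c$, and so equals $x\vee c$ by modularity. Since $\Phi$ is a geometry, this uniqueness forces $w\wedge z_{(r)}=c$. Consequently $x$ depends only on $\Phi$, and $x\wedge w=x\wedge c$.

Let $B'$ be a second such node, and $w'=w_{B'}$. Then $x\wedge w'=x\wedge w$. Suppose that $w'\not\le w$. Choose an upper cover $t\le w\vee w'$ of $w$, and another upper cover $t'$. We have $t=w\vee(t\wedge w')$ and $t'=w\vee(t'\wedge x)$. Since $x$ is least, $x\le(t\wedge w')\vee(t'\wedge x)$. Modularity now gives

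$$x=(x\wedge t\wedge w')\vee(t'\wedge x)\le t',$$

which contradicts $x\vee w=w^+$. So $w'\le w$, and by symmetry $w'=w$. The dual of Lemma 3.1(b) gives $B'=B$. ∎

## 4 Reduction to the core

An *address* is a pair $(u,F)$ of a node and a sort such that, for every free proper ancestor $A$ of $u$, the child of $A$ containing $u$ is $F$-anchored. The *core* is the set of nodes that occur in an address.

The core contains all roots and is closed under taking parents. By Lemma 3.3 and its dual, it contains all geometric nodes and their children.

### 4.1 The order relation outside the core

The *fringe* $T(a)$ of a core node $a$ is the set of leaves whose lowest core ancestor is $a$. The nonempty fringes partition the leaves. Every inner node on the path from $a$ to a leaf of $T(a)$ has a child outside the core, and is therefore free.

**Lemma 4.1.** *For a core $J$-node $a$ and $y\in L$, the set $S=\{p\in T(a):p\le y\}$ is either empty or equal to $T(a)\cap A$, where $A$ is the least node containing $S$.*

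*Proof.* If $A$ is not a leaf, then it is free and $S$ meets two of its children. So $z_A\le y$ by (1). ∎

Let $a$ be a core $J$-node and $b$ a core $M$-node. An *edge* between $T(a)$ and $T(b)$ is a maximal pair $e=(S_e,S'_e)$ of nonempty subsets of $T(a)$ and $T(b)$ such that $p\le m$ for all $p\in S_e$ and $m\in S'_e$. Its *ends* $A_e$ and $B_e$ are the least nodes containing $S_e$ and $S'_e$.

By Lemma 4.1 and its dual, $S_e=T(a)\cap A_e$ and $S'_e=T(b)\cap B_e$. The ends determine $a$ and $b$ as their lowest core ancestors. Thus the trees, the core and the pairs of ends determine the order on $J\times M$, and hence $L$.

The *profile* of $e$ consists of two sequences of integers. The first lists, for each ancestor $A$ of $A_e$ from the root down, the largest depth at $A$ of a member of $S'_e$. The second is its dual.

A *bundle* is a nonempty set $E$ consisting of all edges with a given profile between two given fringes. For a bundle $E$ we use the following notation.

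- $A_E$ and $B_E$ are the least nodes containing all $J$-ends and all $M$-ends of $E$, respectively.
- A node *lies on* $E$ if it is on a path from $A_E$ or $B_E$ down to an end of an edge of $E$.
- For such a node $u$, $E(u)$ is the set of edges of $E$ with an end contained in $u$.

The next lemma says that a bundle branches in the same way on both sides.

**Lemma 4.2.** *Let $|E|\ge2$. The sets $E(u)$ of the $J$-nodes lying on $E$ are the same as those of the $M$-nodes lying on $E$. Moreover, $B_E$ is linked to $A_E$ in the depth that the profile records at $A_E$, and dually.*

*Proof.* Let $e,f\in E$ be distinct. Their $J$-ends are distinct and have the same level, so they are disjoint. The same holds for their $M$-ends.

No $m\in S'_e$ lies above a member of $S_f$. Otherwise the node given by Lemma 4.1 for $y=m$ would contain $A_e$ and meet $A_f$, and so contain $A_f$. This would imply $m\in S'_f$, which is impossible.

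We say that $e,f$ *separate* at the least node $A$ containing $A_e\cup A_f$, and at the least node $B$ containing $B_e\cup B_f$. Both nodes are free. Let $r$ be the entry of the profile at $A$, and choose $m\in S'_e$ and $m'\in S'_f$ of depth $r$ at $A$. They lie in different children of $B$, and by the previous paragraph they see different children of $A$. So $B$ is linked to $A$ in depth $r$.

By Lemma 3.4, within $E$ the node $B$ depends only on $A$. Dually, $A$ depends only on $B$. Hence the same pairs separate at $A$ and at $B$, and the union of these pairs is $E(A)=E(B)$.

Every set $E(u)$ with at least two edges arises in this way, and singletons occur on both sides. The case $E(A)=E$ gives the last assertion. ∎

We say that $u$ is *coupled* to $v$ if both lie on a bundle $E$ with $|E|\ge2$, and $E(u)=E(v)$. The *label* of this coupling consists of the profile of $E$, the levels and sorts of $A_E$ and $B_E$, and the side ($J$ or $M$) and level of $v$.

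Let $\mathrm{cl}(u)$ be the least set of nodes that contains $u$ and is closed under parents and couplings. Let $X_0$ be the union of the sets $\mathrm{cl}(u)$, where $u$ ranges over the core and over the nodes $A_E,B_E$ of all bundles.

**Lemma 4.3.**

*(a) A node is coupled to at most one node with any given label.*

*(b) Let $\alpha\notin X_0$ have parent $A$, and let $C$ be the set of nodes reachable from $\alpha$ by couplings. Then $\mathrm{cl}(\alpha)=C\cup\mathrm{cl}(A)$.*

*Proof.* (a) Say $u$ is a $J$-node. The label determines $A_E$ as an ancestor of $u$. It then determines $B_E$ by Lemmas 4.2 and 3.4, and hence the two fringes and $E$. Finally, $v$ is the node of the given side and level that contains ends of the edges in $E(u)$.

(b) The set $Z=C\cup\mathrm{cl}(A)$ is closed under couplings, and it contains all ancestors of $\alpha$. It therefore suffices to prove the following: if $u\in C$ has all its ancestors in $Z$ and is coupled to $v$ on $E$, then $v$ has all its ancestors in $Z$.

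Let $v'$ be an ancestor of $v$ lying on $E$. Then $E(v')\supseteq E(u)$. By Lemma 4.2, $v'$ is coupled to an ancestor of $u$, so $v'\in Z$.

The highest such $v'$ is $A_E$ or $B_E$, which belongs to $X_0$. Since $C\cap X_0=\emptyset$, it lies in $\mathrm{cl}(A)$, and so do its ancestors. ∎

### 4.2 Comparing the rest by counting

An *object* over $V$ is built from sorts and integers by repeatedly forming tuples and finite sets. It is stored with equal subobjects shared. A bijection of sorts acts on objects by renaming.

The *atomic type* of a tuple of nodes is the object that records:

- for each entry, its side, its sort, and whether it is in the core;
- for each pair of entries, whether they are equal, whether they are parent and child, whether they are the ends of an edge, and the set of labels with which they are coupled;
- for each triple $(a,b,u)$ of entries, the set of profiles of the bundles $E$ between $T(a)$ and $T(b)$ with $u\in\{A_E,B_E\}$.

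We refine the atomic types of $6$-tuples by the Weisfeiler–Leman procedure [6]. In each round, the new color of $\bar u$ consists of its old color and a multiset with one member for each node $v$. This member lists the old colors of the six tuples obtained by replacing one entry of $\bar u$ by $v$.

The color after $2(4n)^6$ rounds is the *type* $\mathrm{tp}(\bar u)$. Shorter tuples are padded by repeating the last entry. We keep all colors as objects and never replace sorts by numbers. Because subobjects are shared, the types have polynomial total size and can be computed in polynomial time.

Let $L'$ be a second modular lattice with $n$ elements, and let $g:V\to V'$ be a bijection of sorts. Write $\bar u\equiv\bar u'$ if $g(\mathrm{tp}(\bar u))=\mathrm{tp}(\bar u')$. For every $g$, the number of rounds suffices for the joint refinement to stabilize. So the usual properties hold.

- **(T1)** If $\bar u\equiv\bar u'$, then corresponding tuples formed from their entries are equivalent.
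- **(T2)** If $\bar u\equiv\bar u'$ have length at most $5$, there is a bijection $v\mapsto v'$ between all nodes with $\bar uv\equiv\bar u'v'$.

**Theorem 4.4.** *Let $\varphi$ be a bijection from the core of $L$ to the core of $L'$ such that $\bar u\equiv\varphi(\bar u)$ for all $4$-tuples $\bar u$ of core nodes. Then $L\cong L'$.*

*Proof.* Say that $v$ is *determined* by a tuple $\bar u$ of length at most two if no other node $v^*$ has $\mathrm{tp}(\bar uv^*)=\mathrm{tp}(\bar uv)$. If also $\bar u\equiv\bar u'$, then exactly one node $v'$ satisfies $\bar uv\equiv\bar u'v'$.

By (T1) and (T2), if $\bar u$ determines $v$ and $v$ determines $v_1$, then $\bar u$ determines $v_1$. So Lemma 4.3(a) shows that $u$ determines every node of $\mathrm{cl}(u)$.

For $u\equiv u'$, the rule $uv\equiv u'v'$ thus defines a map $\psi_{u,u'}$ on $\mathrm{cl}(u)$. It preserves types of pairs, by two applications of (T2). In particular it preserves parents and couplings, and it is a bijection onto $\mathrm{cl}(u')$.

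*Extension to $X_0$.* Each $v\in X_0$ is determined by a pair $(a,b)$ of core nodes. Define $\varphi(v)$ by $(a,b,v)\equiv(\varphi a,\varphi b,\varphi v)$.

Suppose $v_1$ is determined by $(a_1,b_1)$. Apply (T2) twice to $(a,b,a_1,b_1)$ and its image, adding $v$ and $v_1$. The added images must be $\varphi v$ and $\varphi v_1$. Hence $\varphi$ is well defined and preserves the types of all pairs in $X_0$. The relations defining $X_0$ are atomic, so $\varphi$ maps $X_0$ into $X'_0$. By symmetry it is a bijection onto $X'_0$.

*Extension to all nodes.* We maintain a bijection $\varphi:X\to X'$, extending the one above, between sets closed under parents and couplings. We require that $u\equiv\varphi u$ and that $\varphi$ agrees with $\psi_{u,\varphi u}$ on $\mathrm{cl}(u)$, for all $u\in X$. This holds for $X=X_0$.

If some node is missing, choose $\alpha\notin X$ with parent $A\in X$. Consider the children $\beta$ of $A$ with $\mathrm{tp}(A,\beta)=\mathrm{tp}(A,\alpha)$, and the children $\beta'$ of $\varphi A$ with $(A,\alpha)\equiv(\varphi A,\beta')$. By (T2), their numbers are equal. The map $\varphi$ matches those in $X$ with those in $X'$. Hence there is $\alpha'\notin X'$ with $(A,\alpha)\equiv(\varphi A,\alpha')$.

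The map $\psi_{\alpha,\alpha'}$ sends $A$ to $\varphi A$, so it agrees with $\varphi$ on $\mathrm{cl}(A)$. It sends the set $C$ of Lemma 4.3(b) onto the analogous set $C'$. These sets are disjoint from $X$ and $X'$, respectively. By Lemma 4.3(b), extending $\varphi$ to $C$ by $\psi_{\alpha,\alpha'}$ preserves our requirements.

*Conclusion.* The lattices have equally many nodes by (T2). So we end with a bijection of all nodes that preserves sides, parents and the core.

The ends of an edge lie in $X_0$ if its bundle has one edge, and are coupled otherwise. In both cases the type of the pair of ends is preserved, by $\varphi$ and likewise by $\varphi^{-1}$. Thus $\varphi$ preserves the order on $J\times M$ in both directions. ∎

## 5 Isomorphism of modular lattices

It remains to search for $g$ and $\varphi$. Groups are given by generators, and we use the standard polynomial-time algorithms for permutation groups [10, 19]. In particular, a subgroup with an efficient membership test can be computed in time polynomial in its index and the input size.

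### 5.1 A chain of groups on the core

The addresses form a forest, in which the parent of $(u,F)$ is obtained by replacing $u$ with its parent. Each tree of this forest is specified by a side and two sorts.

**Lemma 5.1.** *The children of each address can be partitioned invariantly into a sequence of packets, with the following data for each packet $D$:*

- *an invariant set $\Lambda(D)=H(D)\lambda$ of bijections $D\to\{1,\dots,|D|\}$;*
- *a group $H(D)\le\mathrm{Sym}(|D|)$, which is trivial or a section of $\mathrm{Aut}(\Pi)$ for a geometry $\Pi$ of rank at least $3$ in $L$.*

*The running time is as in Lemma 2.1.*

*Proof.* Consider an address $(A,F)$, say on the $J$-side. If $A$ is geometric, all children form one packet. To a child $\alpha$ we assign the set of atoms $p\vee z_A^-$ with $p\in\alpha$.

If $A$ is free, we group its $F$-anchored children by the least depth $r$ in which they are anchored. Packets of size one need no treatment. For a larger packet, $\Phi(A,r,F)$ has a host. To a child $\alpha$ we assign the set of coatoms $m\wedge(z_A)_{(r)}$, where $m\in M_F$ has depth $r$ and sees $\alpha$.

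By Lemmas 3.1(c) and 3.2(a), the assigned sets are nonempty and disjoint. We carry them into the host $\Pi$. Among the numberings from Lemma 2.1, we keep those that give the lexicographically least description of $\Pi$ with this unordered family of sets. They form one orbit of the stabilizer of the family in $\mathrm{Aut}(\Pi)$. Each of them orders the children by the least number in their sets, and these orderings form $\Lambda(D)$. ∎

Let $\Omega$ be the set of addresses of both $L$ and $L'$, and let $\Omega_h$ consist of those of level at most $h$. Suppose that a group $G$ acts on $V\cup V'\cup\Omega_h$, and that $f$ assigns an object over $V\cup V'$ to each tuple in $\Omega_h^4$. The *restriction of $G$ by $f$* is the subgroup

$$G_f=\{\gamma\in G: f(\gamma\bar\omega)=\gamma f(\bar\omega)\text{ for all }\bar\omega\in\Omega_h^4\}.$$

**Procedure 5.2.** Given modular lattices $L$ and $L'$ with $n$ elements each:

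1. Compute the sorts, nodes, addresses, packets and types. Reject if the numbers of layers differ, or if corresponding layers have different numbers of sorts.
2. Let $G$ consist of all permutations of $V\cup V'$ that preserve layer numbers and either preserve or exchange $V$ and $V'$. Let it act on $\Omega_0$ accordingly.
3. For $h=0,1,\dots$, as long as $\Omega_h\ne\Omega$:
   - (a) Restrict $G$ so that it preserves, for each address of level $h$, the sequence of pairs $(|D|,H(D))$ of its packets. These sequences are encoded by integers.
   - (b) Replace $G$ by the group of all extensions of its members to $\Omega_{h+1}$ of the following form. Each packet $D$ of an address is mapped to the corresponding packet $D'$ of the image address by some $\lambda'^{-1}\lambda$, with $\lambda\in\Lambda(D)$ and $\lambda'\in\Lambda(D')$.
4. Restrict $G$ by the function that assigns to four addresses the type of their nodes, or $\emptyset$ if they are not all from one lattice.
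5. Accept if some generator of $G$ exchanges $V$ and $V'$.

In step 3(b), generators are obtained by lifting the old generators and adding generators of the group of each packet. So only the restrictions need further work.

The orbits of $G$ on $V\cup V'$ have size at most $2\log n$. The following result therefore costs only polynomial time in our setting.

**Theorem 5.3** (Schweitzer and Wiebking [24])**.** *Let $\Delta$ be a permutation group on a set $W$ with orbits of size at most $k$, and let $Y,Y'$ be objects over $W$. The set $\{\delta\in\Delta:\delta Y=Y'\}$, which is empty or a coset, can be computed in time $2^{O(k)}$ times a polynomial in the input size.*

### 5.2 Computing restrictions when all planes are Desarguesian

We use two known bounds. If $\mathrm{Alt}(t)$ is a section of $\mathrm{GL}(r,q)$, then $t=O(r)$ [8, Section 5.7]. A primitive group of degree $k$ with no section $\mathrm{Alt}(t)$ has order $k^{O(t)}$ [18].

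**Lemma 5.4.** *If all planes in $L$ and $L'$ are Desarguesian, every restriction in Procedure 5.2 can be computed in time $n^{O(\rho)}$.*

*Proof.* We use the recursion of Luks [19]. A call receives a coset $\sigma K\subseteq G$ and a $K$-invariant set $W\subseteq\Omega_h^4$. It returns those members of $\sigma K$ that satisfy the condition of $G_f$ on $W$. This set is empty or a coset.

We may split $W$ into invariant parts and process them in succession. We may also split $\sigma K$ into cosets of a subgroup and combine the answers. For $W=\{\bar\omega\}$, the task is to find all $\kappa\in K$ with $\kappa f(\bar\omega)=\sigma^{-1}f(\sigma\bar\omega)$. This takes polynomial time by Theorem 5.3.

We first fix the sorts, by halving as in [20]. A tuple of four addresses involves eight sorts. After splitting $W$ into orbits, the first of them ranges over an invariant set $\Sigma$ of size $s\le2\log n$. We divide $\Sigma$ into two halves, pass to the at most $2^s$ cosets of the stabilizer of one half, and split $W$ accordingly.

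Repeating this until $\Sigma$ is a singleton produces $\tau(s)\le2^{s+1}\tau(\lceil s/2\rceil)$ calls, so $\tau(s)=2^{O(s)}$. Doing so for all eight sorts produces $n^{O(1)}$ calls. In each of them, the four coordinates range over address trees whose roots are fixed by $K$.

The group induced on such a tree has a normal series whose factors embed in direct products of groups $H(D)$. By Lemma 5.1, its alternating sections have degree $O(\rho)$. The same then holds for every group induced on $W$ in the rest of the recursion.

If $K$ is intransitive on $W$, we split $W$ into orbits. Otherwise we find a system of $k\ge2$ blocks on which $K$ acts primitively. We pass to the $k^{O(\rho)}$ cosets of the kernel and process the blocks in succession. This gives $k^{O(\rho)}$ calls on sets of size $|W|/k$, and hence $|W|^{O(\rho)}$ calls in total. ∎

### 5.3 Computing restrictions for arbitrary planes

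For the collineation group of an arbitrary plane we use only the order bound of Lemma 2.1. Fix $\mu=n^{O(\log\log n)}$ that bounds all $|H(D)|$ and also $(\lceil2\log n\rceil!)^2$. Fix $d=O(\log n)$, at least $\log n$, such that $a!\le2\mu$ implies $a\le d$.

Consider a sequence of successively finer $G$-invariant partitions, from the trivial one to the discrete one. It is *almost $d$-ary* if every block either splits into at most $d$ blocks of the next partition, or has a stabilizer that induces a semiregular group on these blocks.

**Theorem 5.5** (Grohe, Neuen and Schweitzer [13, Section 7])**.** *Given a permutation group of degree $N$ with an almost $d$-ary sequence of partitions, the stabilizer of a coloring can be computed in time $N^{(\log d)^{O(1)}}$.*

A *$d$-chain* is a descending chain of groups in which each member is normal in its predecessor or has index at most $d$ in it. A $d$-chain from $G$ to $K$ gives an almost $d$-ary sequence for the action of $G$ on the cosets of $K$.

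**Lemma 5.6.** *Let $G=K_0\ge\dots\ge K_s$ be a given chain with $|G:K_s|=n^{O(1)}$, in which each $K_i$ induces a group of order at most $\mu$ on the cosets of $K_{i+1}$ in $K_i$. Then a $d$-chain from $G$ to a subgroup of $K_s$ can be computed, with total index and running time $n^{O(\sqrt{\log n}\log\log n)}$.*

*Proof.* Refine the chain until all the induced groups are primitive. The new induced groups are sections of the old ones, so the bound $\mu$ persists. Let $Q$ be one of them, of degree $k$. We find a $d$-chain from $Q$ into the point stabilizer, of index $k^{O(\sqrt{\log n}\log\log n)}$.

If $k\ge2^{\sqrt{\log n}}$, then $|Q|\le\mu$ is within this bound, and we take the single normal step to the trivial group. We do the same if $k<2^{\sqrt{\log n}}$ and $|Q|\le k^{c\log k}$, where $c$ is a sufficiently large constant.

Otherwise, by Maróti's theorem [21], we have $\mathrm{Alt}(a)^b\le Q\le\mathrm{Sym}(a)\wr\mathrm{Sym}(b)$, acting on $b$-tuples of $t$-subsets of an $a$-set, with $a\ge5$ and $t\le a/2$. The action on the $ab$ underlying letters can be found in polynomial time [5]. We have $a\le d$ and $tb\le\log k\le d$.

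We fix the $b$ coordinates one at a time, and then the $tb$ letters of the given point one at a time. This is a $d$-chain of index at most $b^ba^{tb}=k^{O(\log\log n)}$.

Finally, we lift these chains to the groups $K_i$ and concatenate them, intersecting each with the last group already reached. Intersection preserves normal steps and does not increase indices. The product of the degrees $k$ is $|G:K_s|$, which gives the bound. ∎

**Lemma 5.7.** *Let $Y$ be a $G$-invariant set of $n^{O(1)}$ objects. For every $(\bar\omega,y)\in\Omega_h^4\times Y$, a chain as in Lemma 5.6 from $G$ to the stabilizer of $(\bar\omega,y)$ can be computed in polynomial time.*

*Proof.* For each address in $\bar\omega$, we stabilize its two sorts and then its ancestors from the root down. Each induced group acts on at most $2\log n$ sorts or is a section of some $H(D)$. Let $K$ be the stabilizer of $\bar\omega$ reached in this way.

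Let $N_i\trianglelefteq K$ fix all sorts of the first $i$ layers, and let $K_y$ be the stabilizer of $y$ in $K$. We continue with the chain of groups $K_yN_i$, which leads from $K$ to $K_y$.

Consider the action of $K_yN_i$ on the cosets of $K_yN_{i+1}$. The group $N_{i+1}$ acts trivially. So does every member of $K_y$ that fixes all sorts of layer $i+1$, because it commutes with $N_i$ modulo $N_{i+1}$. Hence $N_i$ and $K_y$ each induce a group of order at most $\lceil2\log n\rceil!$, and their product induces one of order at most $\mu$. ∎

**Lemma 5.8.** *Every restriction in Procedure 5.2 can be computed in time $n^{\sqrt{\log n}(\log\log n)^{O(1)}}$.*

*Proof.* Let $Y$ be the set of values of $f$. Every member of $G_f$ stabilizes the object $Y$. We therefore first replace $G$ by the stabilizer of $Y$, using Theorem 5.3. Now $G_f$ is the stabilizer of the graph of $f$, which is a subset of $\Omega_h^4\times Y$.

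We treat the orbits of $G$ on this domain in succession. By Lemmas 5.6 and 5.7, each orbit is an equivariant image of a coset space of size $n^{O(\sqrt{\log n}\log\log n)}$ with an almost $d$-ary sequence. This sequence remains almost $d$-ary for all subgroups of $G$. We pull the subset back to the coset space and apply Theorem 5.5 to the current group. Since $d=O(\log n)$, the bound follows. ∎

### 5.4 The complete algorithm

**Theorem 5.9.** *Isomorphism of modular lattices with $n$ elements can be decided in time*

$$n^{\sqrt{\log n}\,(\log\log n)^{O(1)}}.$$

*If all projective planes occurring as intervals are Desarguesian, it can be decided in time $n^{O(\rho)}$.*

*Proof.* We run Procedure 5.2.

Suppose that $L\cong L'$. An isomorphism and its inverse together induce a permutation of the sorts and addresses. All our constructions are invariant, so this permutation belongs to the group at every stage. It exchanges $V$ and $V'$, and hence so does some generator of the final group.

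Conversely, let a member $\gamma$ of the final group exchange $V$ and $V'$, and let $g$ be its restriction to $V$. Types record equality of nodes, so $\gamma$ maps two addresses with the same node to two addresses with the same node, and so does $\gamma^{-1}$. Thus $\gamma$ induces a bijection $\varphi$ between the cores. By step 4, $\varphi$ satisfies the hypothesis of Theorem 4.4. Hence $L\cong L'$.

Step 1 takes time $n^{O(\log\log n)}$, or polynomial time if all planes are Desarguesian. There are $O(n)$ restrictions, which we compute by Lemma 5.8 or Lemma 5.4, respectively. ∎

All planes in an Arguesian lattice are Desarguesian. This class contains all lattices of submodules and of normal subgroups, and all their sublattices [12]. A geometry of rank $r\geq2$ has breadth $r$ and fails Huhn's $(r-1)$-distributive law [17]. We thus obtain the following.

**Corollary 5.10.** *Isomorphism of Arguesian lattices can be decided in time $n^{O(\sqrt{\log n})}$. For every fixed $k$, it can be decided in polynomial time for Arguesian lattices that are $k$-distributive or have breadth at most $k$. It can also be decided in polynomial time for all modular lattices with no projective plane as an interval.*

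## 6 Conclusions

We have shown that isomorphism of modular lattices reduces to computations in groups assembled from $\mathrm{Sym}(O(\log n))$ and from the collineation groups of the geometries in the lattice. The large symmetric groups acting on lines play no part in the running time.

Two gaps remain. For arbitrary modular lattices, the natural target is Miller's bound $n^{O(\log\log n)}$ for planes. For Arguesian lattices, the target is polynomial time. In our analysis the obstacle to both is a path in one tree that passes about $\sqrt{\log n}$ geometries, each of rank about $\sqrt{\log n}$.

If all planes have bounded order, the composition factors of our groups embed in $\mathrm{Sym}(d)$ for $d=2^{O(\sqrt{\log n})}$. By the first paragraph of the proof of Lemma 5.8, a set-stabilizer algorithm with running time $d^{O(\log d)}N^{O(1)}$ for such groups of degree $N$ would make this case polynomial as well. A bound of this form is attributed to Ye, Chu and Lin in [7]. None of the results above depends on it.
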